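\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks,breaklinks]{hyperref}

\newcommand{\dcr}{\textup{\bf dcr}}
\newcommand{\gcr}{\textup{\bf gcr}}
\newcommand{\eg}{\textup{\bf eg}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\problem}[2]{\begin{center}\fbox{\parbox{12cm}{#1\\[-2mm]\hrule\vspace{2mm}#2}}\end{center}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{obs}{Observation}

\begin{document}

\title{The Degenerate Crossing Number\\ Is at Most Twice the Euler Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The degenerate crossing number of a graph is the least number of crossing points in a plane drawing in which edges are simple arcs and any number of edges may cross at one point. Mohar conjectured that it equals the non-orientable genus, and Schaefer and \v{S}tefankovi\v{c} proved this up to a factor of $3$. We lower the factor to $2$: every graph of Euler genus $g$ has a drawing with at most $2g$ crossing points. Given a cellular embedding with $m$ edges, such a drawing can be computed in $O(m^2)$ steps, and it preserves the embedding scheme. For drawings with the latter property, no factor below $3/2$ is possible. The exact conjecture remains open.
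\end{abstract}

{\bf Keywords}: Degenerate Crossing Number, Cross-Cap Drawings, Euler Genus, Signed Reversals.

\section{Introduction}

Consider a railway network that has to be laid out on level ground. Wherever tracks cross, a junction must be built, and its price does not depend on how many tracks run through it. No track may cross itself. We would like to build few junctions. The genus of the network is a lower bound on their number, and the question is how much more we must pay to avoid self-crossings. We show that twice the genus always suffices. The proof rests on a combinatorial theorem about erasing a word by reversing factors that contain no repeated symbol.

In a \emph{drawing} of a graph in the plane, edges are simple arcs (simple closed curves in the case of loops) that contain no vertex in their interior. A \emph{crossing point} is a point interior to two or more edges. There are finitely many such points, and any two edges through one of them cross there transversally. Pach and T\'oth~\cite{PachToth} introduced the following problem.

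\problem{\textsc{Degenerate Crossing Number}}{%
\textbf{Input:} A graph $G$.\\
\textbf{Task:} Find a drawing of $G$ with the least number of crossing points. This number is denoted by $\dcr(G)$.}

\paragraph{Crossing points and cross-caps.}
Replacing every crossing point by a cross-cap turns a drawing into an embedding in a non-orientable surface. Mohar~\cite{Mohar} defined the \emph{genus crossing number} $\gcr(G)$ in the same way as $\dcr(G)$, but with self-crossing edges allowed, and proved that it equals the non-orientable genus of $G$ (taken to be $0$ for planar graphs). Writing $\eg(G)$ for the Euler genus, we thus have
\[
\eg(G)\le \gcr(G)\le \dcr(G).
\]
Mohar conjectured that $\dcr(G)=\gcr(G)$ for every simple graph $G$.

Schaefer and \v{S}tefankovi\v{c} showed that $\dcr(G)\le 6\cdot\gcr(G)$~\cite{SSconf}, and later that $\dcr(G)\le 3\cdot\gcr(G)$~\cite{SS}. To our knowledge, the latter is the best general bound in the literature. They also verified the conjecture when $\dcr(G)\le 3$, and proved that $\gcr(G)$ cross-caps suffice if an edge may pass through each of them twice. Fuladi, Hubard, and de Mesmay~\cite{FHMdeg} refuted a stronger conjecture of Mohar, in which the embedding of a loopless multigraph is prescribed, and showed that it holds for bipartite graphs outside some exceptional families. Their work uses a correspondence, introduced in~\cite{FHMshort}, between cross-caps and the reversals of signed permutations studied by Hannenhalli and Pevzner~\cite{HP}. We use the same correspondence.

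\paragraph{Basic concepts.}
Graphs are finite and may have loops and multiple edges. An \emph{embedding scheme} $\Pi$ of a connected graph $G$ consists of a cyclic order of the edge ends at every vertex and a sign for every edge. \emph{Switching} at a vertex reverses its cyclic order and changes the signs of the incident edges that are not loops. The \emph{ribbon surface} of $\Pi$ has a disk for every vertex and a band for every edge. The bands are attached in the given orders, and those of negative edges are twisted. Switching does not change this surface. If it has $f$ boundary components, the \emph{Euler genus} of $\Pi$ is
\[
\eg(\Pi)=2-|V(G)|+|E(G)|-f.
\]
The Euler genus of a connected graph is the minimum of $\eg(\Pi)$ over its schemes, and Euler genus is additive over connected components; see~\cite{MT}.

A \emph{perfect cross-cap drawing} of $\Pi$ is a drawing of $G$ together with a finite set of points, called \emph{cross-caps}, that contains all crossing points and no vertex. We require that, after suitable switchings of $\Pi$,
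\begin{itemize}
\item[(i)] the edge ends appear clockwise around every vertex in the order given by $\Pi$, and
\item[(ii)] an edge is negative if and only if it contains an odd number of cross-caps.
\end{itemize}
Since edges do not cross themselves, each passes through each cross-cap at most once. Unlike in~\cite{FHMdeg}, the number of cross-caps may exceed the genus.

\paragraph{Our results.}
Our main result improves the factor $3$ of~\cite{SS} to $2$.

\begin{theorem}\label{theo:main}
Every embedding scheme of Euler genus $g$ with $m$ edges has a perfect cross-cap drawing with at most $2g$ cross-caps, and one can be computed in $O(m^2)$ steps. Consequently, every graph $G$ satisfies
\[
\dcr(G)\le 2\cdot\eg(G)\le 2\cdot\gcr(G).
\]
\end{theorem}

\noindent
This falls short of Mohar's conjecture, which we neither prove nor refute. Some loss is unavoidable in the generality of Theorem~\ref{theo:main}: by Proposition~\ref{prop:lower}, there are schemes that need $3g/2$ cross-caps.

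\subsection{Proof strategy}

\paragraph{From drawings to words.}
We draw a spanning tree without crossings and walk around it. The ends of the other edges spell a signed word in which every edge occurs twice. Leading several consecutive ends through a common point reverses a factor of this word, and no edge crosses itself as long as no edge occurs twice in that factor. It is therefore enough to erase the word with $2g$ such reversals and any number of cancellations. This is Theorem~\ref{theo:words}.

\paragraph{Erasing the word.}
We read the word from left to right and contract each edge when its second end is read. Some contractions split off a cyclic word, which we call a ring, and a later contraction merges it back. Such a split and merge together account for two units of genus, so we may spend four reversals on them. Two reversals move the ring to the front of the word, where it waits, and two more bring it back.

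The difficulty is that the last two reversals work only if the ring waits in one particular orientation, while every move of a ring inverts it. We resolve this in Lemma~\ref{lem:unload} by letting rings travel inside one another. A ring that would arrive in the wrong orientation is placed inside a ring that has not yet moved, and is then inverted a second time at no cost. The rings left over form a single block, which can be corrected within the budget of the next step of the process.

\section{Preliminaries}\label{sec:prel}

\noindent{\bf Words.}
A \emph{letter} is a symbol $e$ or $e^{-1}$, where $e$ is an edge, and both count as occurrences of $e$. The \emph{inverse} of a word $M=x_1\cdots x_k$ is $M^{-1}=x_k^{-1}\cdots x_1^{-1}$, where $(e^{-1})^{-1}=e$. If $M=M_1M_2$, then $M_2M_1$ is a \emph{rotation} of $M$. A \emph{factor} is a contiguous subword, and $\varepsilon$ denotes the empty word. A word is \emph{simple} if no edge occurs in it more than once, and \emph{quadratic} if each of its edges occurs exactly twice. We allow two \emph{moves}:
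\begin{itemize}
\item[\bf 1.] a \emph{reversal} replaces a simple factor $M$ by $M^{-1}$;
\item[\bf 2.] a \emph{cancellation} deletes a factor $xx^{-1}$, where $x$ is a letter.
\end{itemize}
The \emph{cost} of a sequence of moves is its number of reversals. Moves that are valid in a word remain valid when that word is a factor of a longer one.
\medskip

\noindent{\bf The genus of a word.}
A family of cyclic words in which every edge occurs twice in total describes a ribbon surface. Take a disk for each word, and mark disjoint arrows along its boundary, one per letter, pointing forward for $e$ and backward for $e^{-1}$. For each edge, attach a band $[0,1]\times[0,1]$ by gluing the sides $\{0\}\times[0,1]$ and $\{1\}\times[0,1]$ to its two arrows, respecting their directions. Rotating or inverting one of the words does not change the surface. The empty word describes a disk without bands. On a single disk, the band of $e$ is twisted exactly when the two occurrences of $e$ are the same letter.

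For a quadratic word $w$ with $m$ edges, let $f(w)$ be the number of boundary components of the surface described by the single cyclic word $(w)$. The \emph{genus} of $w$ is
\[
g(w)=m+1-f(w).
\]

\noindent{\bf Contractions.}
We use the standard contraction of an edge in a ribbon graph, loops included (see~\cite{EM}). In terms of cyclic words, it has three forms, where $x$ is a letter:
\begin{equation}\label{eq:contract}
(PxMx)\to(PM^{-1}),\qquad (Px^{-1}Mx)\to(P),(M),\qquad (Px),(Ux)\to(PU^{-1}).
\end{equation}

\begin{obs}\label{obs:contract}
A contraction preserves the number of boundary components.
\end{obs}

\begin{proof}
Let $X$ be the union of the band of $x$ and the disks to which it is attached. In the three cases, $X$ is a M\"obius band, an annulus, and a disk, respectively. Its boundary circles spell the words on the right-hand side of~\eqref{eq:contract}. The contraction replaces $X$ by one disk for each of these circles, so the boundary of the whole surface stays the same.
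\end{proof}

\noindent{\bf Nested words and rings.}
Let $D$ be a word in which every edge occurs at most twice. The two occurrences of an edge in $D$ form a \emph{pair}. The \emph{span} of a pair is the factor that starts at its first letter and ends at its second. We call $D$ \emph{nested} if the two letters of every pair are inverse to each other, and any two spans are disjoint or one contains the other. In this case, $\ol{D}$ denotes the simple word obtained by deleting all spans. Every factor of a nested word is nested. Pairs and bars always refer to the word under consideration, so a letter that is paired in $D$ may be unpaired in a factor of $D$.

A \emph{ring} is a nonempty simple word, considered up to rotation and inversion. Each word that represents it is a \emph{spelling} of it. If a pair of a nested word $D$ has span $eMe^{-1}$ and $\ol{M}\neq\varepsilon$, then $\ol{M}$ represents the \emph{ring of this pair}. These rings are the \emph{rings of $D$}. Deleting a span from $D$ changes neither $\ol{D}$ nor the rings of the remaining pairs.

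Each ring that we consider will have one \emph{preferred} spelling. A \emph{stack} is a concatenation, possibly empty, of preferred spellings of rings that have no edges in common.

\section{Bounding the number of reversals}\label{sec:words}

This section is devoted to the following theorem.

\begin{theorem}\label{theo:words}
Every quadratic word $w$ can be transformed into the empty word by a sequence of moves of cost at most $2g(w)$.
\end{theorem}

We start with two lemmas on moving rings. The first removes one pair.

\begin{lemma}\label{lem:lift}
Let $e$ be a letter, let $M$ and $Q$ be words such that $QeM$ is simple, and let $N$ be a rotation of $M$. Each of the transformations
\[
Q\,eMe^{-1}\;\to\;N^{-1}Q\qquad\text{and}\qquad eMe^{-1}\,Q\;\to\;QN^{-1}
\]
can be carried out at cost $2$.
\end{lemma}

\begin{proof}
Write $M=M_1M_2$ with $N=M_2M_1$. Reversing the underlined factors, which are simple, gives
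\[
\underline{QeM_1}\,M_2e^{-1}\;\to\;M_1^{-1}\,\underline{e^{-1}Q^{-1}M_2}\,e^{-1}\;\to\;M_1^{-1}M_2^{-1}Q\,ee^{-1}.
\]
One cancellation yields $N^{-1}Q$. Likewise,
\[
eM_1\,\underline{M_2e^{-1}Q}\;\to\;e\,\underline{M_1Q^{-1}e}\,M_2^{-1}\;\to\;ee^{-1}\,QM_1^{-1}M_2^{-1},
\]
and one cancellation yields $QN^{-1}$.
\end{proof}

Lemma~\ref{lem:lift} lets us choose the rotation in which a ring arrives, but not its orientation. The next lemma shows that, at the same cost per ring, all rings can be collected in two prescribed places, with a uniform orientation in each.

\begin{lemma}\label{lem:unload}
Let $D=D_0D_1D_2$ be a nested word such that the two letters of every pair lie in the same factor $D_i$. Suppose that $D$ has $r$ rings, each with an arbitrary preferred spelling. Then $D$ can be transformed at cost $2r$ into a simple word
\[
\ol{D_0}\;Y\;\ol{D_1}\;Z^{-1}\;\ol{D_2},
\]
where $Y$ and $Z$ are stacks that together consist of the rings of $D$, each taken once.
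\end{lemma}

\begin{proof}
We reserve two places in the word, both initially empty. The \emph{positive depot} lies between $D_0$ and $D_1$ and will always hold a stack. The \emph{negative depot} lies between $D_1$ and $D_2$ and will always hold the inverse of a stack. Neither depot lies in a span.

A \emph{leaf} is a pair of the current word whose span contains no other pair. Its \emph{load} is the factor strictly between its two letters. We remove one leaf at a time, moving its load to a depot or into another leaf, and we leave all other letters in place. We maintain the following invariant: every nonempty load is a rotation of a stack, in which case the leaf is \emph{positive}, or a rotation of the inverse of a stack, in which case it is \emph{negative}.

Consider a pair whose span in $D$ is $eMe^{-1}$. Letters are inserted only into depots and leaves, so at the moment this pair becomes a leaf, its load is $\ol{M}$. This word is empty or a spelling of the ring of the pair. Hence every new leaf satisfies the invariant.

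If some leaf has an empty load, we cancel it. Otherwise, as long as a pair remains, we choose a leaf $L$ and a \emph{target} of the opposite sign such that no leaf lies between them. If there are leaves of both signs, we take two consecutive leaves of different signs. If all leaves have the same sign, the target is the depot of the other sign, and $L$ is a leaf closest to it.

Next we choose a position in the target. In a depot we take one end of its content. If the target is a leaf, its load can be written as $M_1M_2$, where $M_2M_1$ is a stack or the inverse of a stack according to its sign, and we take the position between $M_1$ and $M_2$. Let $eMe^{-1}$ now denote the current span of $L$, and let $Q$ be the factor between this span and the chosen position. The span of every pair contains a leaf, and $Q$ does not contain both letters of any leaf. Thus $Q$ is simple. The current word is nested and $L$ is a leaf, so the edges of $M$ occur only once in it. It follows that $QeM$ is simple.

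We apply Lemma~\ref{lem:lift}, choosing for $N$ a rotation of $M$ that is a stack if $L$ is positive, and the inverse of a stack if $L$ is negative. This removes $L$ and inserts $N^{-1}$ at the chosen position. The target and $L$ have opposite signs, so a depot still holds a word of the required kind. A target leaf now has load $M_1N^{-1}M_2$, which is a rotation of $M_2M_1N^{-1}$, and so it keeps its sign. The invariant is preserved.

A pair without a ring is cancelled before anything is inserted into it, and every other pair costs $2$. When no pair is left, all rings lie in the two depots.
\end{proof}

\subsection{The sweep}\label{sec:sweep}

Let $w=x_1\cdots x_{2m}$ be a quadratic word. We now define a process that contracts the edges of $w$ in the order of their second occurrences. It makes no moves, and serves as a plan for the moves that we make later. Its rings play the role of the circular intermediates in the double-cut-and-join model of genome rearrangement~\cite{YAF}.

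At time $i\in\{0,\ldots,2m\}$, the \emph{sweep} holds the unread suffix $I_i=x_{i+1}\cdots x_{2m}$, a word $A_i$ called the \emph{tail}, and a set $\mathcal{C}_i$ of rings. Initially $A_0=\varepsilon$ and $\mathcal{C}_0=\emptyset$. The tail and the rings together contain precisely the edges that have been read once, and they contain each of them once. Step $i$ reads the letter $x=x_i$ and is of one of five kinds. The set of rings changes only where stated.
\begin{itemize}
\item \emph{Push.} The edge of $x$ has not been read before. Set $A_i=A_{i-1}x$.
\item \emph{Pop.} We have $A_{i-1}=Ax^{-1}$. Set $A_i=A$.
\item \emph{Split.} We have $A_{i-1}=Ax^{-1}M$ with $M\ne\varepsilon$. Set $A_i=A$ and add the ring $M$.
\item \emph{Twist.} We have $A_{i-1}=AxM$. Set $A_i=AM^{-1}$.
\item \emph{Merge.} The edge of $x$ occurs in a ring. This ring has a unique spelling of the form $Ux$. Remove the ring and set $A_i=A_{i-1}U^{-1}$.
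\end{itemize}
At the end every edge has been read twice, so $A_{2m}=\varepsilon$ and $\mathcal{C}_{2m}=\emptyset$. Hence each ring created by a split stays unchanged until it is removed by a merge. We take the spelling $Ux$ used in that merge as its \emph{preferred} spelling.

\begin{lemma}\label{lem:count}
The total number of splits, twists, and merges in the sweep of $w$ is $g(w)$.
\end{lemma}

\begin{proof}
Consider the family consisting of the cyclic word $(A_iI_i)$, the rings in $\mathcal{C}_i$, and one empty word for each pop made so far. A push leaves this family unchanged, and every other step is a contraction as in~\eqref{eq:contract}. If there are $p$ pops in total, the final family consists of $p+1$ empty words. Observation~\ref{obs:contract} gives $f(w)=p+1$. Exactly $m$ steps are not pushes, so the number of splits, twists, and merges is $m-p=m+1-f(w)=g(w)$.
\end{proof}

\subsection{Following the sweep with reversals}

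\begin{proof}[Proof of Theorem~\ref{theo:words}]
Let $c(i)$ be the number of splits, twists, and merges among the first $i$ steps of the sweep. Call a time $i$ \emph{good} if $w$ can be transformed at cost at most $2c(i)$ into a word
\[
S\,A_i\,I_i,
\]
where $S$ is a stack consisting of the rings in $\mathcal{C}_i$, in any order. Time $0$ is good. If time $2m$ is good, the theorem follows from Lemma~\ref{lem:count}. It therefore suffices to prove the following.
\medskip

\noindent{\bf Claim.} {\em If a time $i<2m$ is good, then some later time is good.}
\medskip

\noindent{\bf Proof of the Claim.}
We start from the word $SA_iI_i$. Let $B$ be the longest prefix of $I_i$ that the sweep reads using only pushes, pops, and splits, and put $D=A_iB$. Then $D$ is nested, its rings are those created while $B$ is read, and the tail after reading $B$ is $\ol{D}$. This follows by induction along $B$: the word $A_i$ is simple, and each pop or split pairs the new letter with an inverse letter that lies outside all earlier spans. Let $r$ be the number of rings of $D$.

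If $B=I_i$, there is no further merge. Then $S=\varepsilon$, $r=0$, and $\ol{D}=A_{2m}=\varepsilon$. By Lemma~\ref{lem:unload}, we reach the empty word at no cost, and time $2m$ is good.

Otherwise $I_i=BxI_j$, where step $j$ reads $x$ and is a twist or a merge. Since $c(j)=c(i)+r+1$, we may spend $2r+2$ reversals to reach time $j$. Every factor that we reverse directly below is made of disjoint parts of the tail and the rings at time $j-1$, possibly inverted, and is therefore simple. We specify each application of Lemma~\ref{lem:unload} by its triple $(D_0,D_1,D_2)$.
\medskip

\noindent{\em Case 1. Step $j$ is a twist.}
Write $\ol{D}=AxM$. Lemma~\ref{lem:unload}, applied to $(\varepsilon,\varepsilon,D)$, gives
\[
S\,Y\,Z^{-1}\,AxM\,x\,I_j
\]
at cost $2r$. We reverse $Z^{-1}$, reverse $xM$, and cancel. The result is $(SYZ)\,AM^{-1}\,I_j$, so time $j$ is good.
\medskip

\noindent{\em Case 2. Step $j$ merges a ring of $\mathcal{C}_i$.}
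Write $S=S_1\,Ux\,S_2$, where $Ux$ is the preferred spelling of this ring. The edge of $x$ does not occur in $D$, so $Dx$ is nested. Lemma~\ref{lem:unload}, applied to $(\varepsilon,Dx,\varepsilon)$, gives at cost $2r$ the word
\[
S_1\,Ux\,Q\,x\,Z^{-1}I_j,\qquad\text{where } Q=S_2Y\ol{D}.
\]
We reverse $xQ$ and cancel, obtaining $S_1\,UQ^{-1}Z^{-1}\,I_j$. Reversing $UQ^{-1}Z^{-1}$ then gives
\[
(S_1ZS_2Y)\;\ol{D}U^{-1}\;I_j.
\]
As $A_j=\ol{D}U^{-1}$, time $j$ is good.
\medskip

In the remaining cases, step $j$ merges the ring of a pair of $D$. We can then write
\[
D=E_0\;e\,E_1\,x^{\pm1}\,E_2\,e^{-1}\;E_3,
\]
where $e,e^{-1}$ is this pair and its ring is $\ol{E_1}\,x^{\pm1}\,\ol{E_2}$. Every pair of $D$ with a letter in $E_1$ has both letters in $E_1$, and the same holds for $E_2$. Again, $Ux$ denotes the preferred spelling of the ring.
\medskip

\noindent{\em Case 3. The letter between $E_1$ and $E_2$ is $x^{-1}$.}
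Here $U=(\ol{E_2}\,\ol{E_1})^{-1}$. Let $k$ be the step that reads the displayed letter $e^{-1}$. Then $i<k<j$, and we show that time $k$ is good. If $E_0eE_1x^{-1}E_2$ has $r'$ rings, then $c(k)=c(i)+r'+1$ and $A_k=\ol{E_0}$. Lemma~\ref{lem:unload}, applied to $(\varepsilon,\,E_0eE_1,\,x^{-1}E_2)$, gives
\[
S\,Y\;\ol{E_0}\;e\;\ol{E_1}\,Z^{-1}x^{-1}\,\ol{E_2}\;e^{-1}\;I_k
\]
at cost $2r'$. We apply the first transformation of Lemma~\ref{lem:lift} with $Q=\ol{E_0}$ and $N=x^{-1}\,\ol{E_2}\,\ol{E_1}\,Z^{-1}$. Since $N^{-1}=ZUx$, the result is $(SYZ\,Ux)\,\ol{E_0}\,I_k$. The total cost is $2r'+2$, so time $k$ is good.
\medskip

\noindent{\em Case 4. The letter between $E_1$ and $E_2$ is $x$.}
Here $U=\ol{E_2}\,\ol{E_1}$. Lemma~\ref{lem:unload}, applied to $(E_1,\,xE_2e^{-1}E_3,\,\varepsilon)$, gives
\[
S\,E_0\;e\;\ol{E_1}\,Y x\,\ol{E_2}\;e^{-1}\;\ol{E_3}\,Z^{-1}\;x\,I_j.
\]
The factor strictly between $e$ and the last displayed $x$ is the output of that lemma, so it is simple. We may thus apply the second transformation of Lemma~\ref{lem:lift} with $Q=\ol{E_3}\,Z^{-1}$ and $N=xUY$. After cancelling $x^{-1}x$, we have
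\[
S\;D'\;Z^{-1}Y^{-1}U^{-1}\;I_j,\qquad\text{where } D'=E_0\,\ol{E_3}.
\]
The word $D'$ arises from $D$ by deleting the spans of the pairs removed so far. Hence it is nested, $\ol{D'}=\ol{D}$, and its rings are the rings of $D$ that have not yet been moved. Lemma~\ref{lem:unload}, applied to $(\varepsilon,D',\varepsilon)$, produces stacks $Y'$ and $Z'$ and the word
\[
S\,Y'\;\ol{D}\;W^{-1}\,U^{-1}\;I_j,\qquad\text{where } W=YZZ'.
\]
Up to this point, each of the $r$ rings of $D$ has cost $2$. We reverse $\ol{D}\,W^{-1}$, and then we reverse the resulting factor $(\ol{D})^{-1}$. This gives $(SY'W)\,\ol{D}U^{-1}\,I_j$, so time $j$ is good.
\medskip

This proves the Claim and the theorem.
\end{proof}

\section{The drawing algorithm}\label{sec:algo}

Let $\Pi$ be an embedding scheme of a connected graph $G$ with $n$ vertices and $m$ edges, and let $T$ be a spanning tree of $G$. After switchings, we may assume that all edges of $T$ are positive.

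We draw $T$ without crossings below the horizontal axis, together with a short stub for each end of each edge outside $T$, respecting the cyclic orders of $\Pi$. A small neighborhood of $T$ is a disk, so the stubs can be extended without crossings to distinct points on the axis. We read these points from left to right. For the first end of an edge $e$ we write $e$. For its second end we write $e^{-1}$ if $e$ is positive, and $e$ if it is negative. Let $w$ be the resulting quadratic word.

In the ribbon surface of $\Pi$, the disks of the vertices and the bands of $T$ form a single disk, and the other bands are attached to it as described by $w$. Thus this surface has $f(w)$ boundary components. Since $w$ has $m-n+1$ edges,
\begin{equation}\label{eq:genus}
g(w)=(m-n+1)+1-f(w)=\eg(\Pi).
\end{equation}

The next lemma is the translation of reversals into cross-caps from~\cite{FHMshort,FHMdeg}, stated for quadratic words.

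\begin{lemma}\label{lem:draw}
If $w$ can be transformed into the empty word at cost $k$, then $\Pi$ has a perfect cross-cap drawing with at most $k$ cross-caps.
\end{lemma}

\begin{proof}
We extend the stubs upward as strands, using one horizontal strip for each move. On the line between two strips, the strands occupy positions $1,2,\ldots$ in the order of the letters of the current word.

Suppose that a move reverses the nonempty factor in positions $a,\ldots,b$. For $a\le p\le b$, the strand in position $p$ follows a straight segment to position $a+b-p$. These segments have distinct directions and a common midpoint, which we declare to be a cross-cap. The other strands run vertically. If the move is a cancellation, we join the two adjacent strands involved, and the others continue to their new positions without crossings.

After the last move, the two strands of every edge have been joined. Strands cross only at cross-caps. Every reversed factor is simple, so the two strands of one edge never pass through the same cross-cap, and no edge crosses itself. We have therefore obtained a drawing of $G$, and it satisfies~(i) by construction.

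Each passage of an edge through a cross-cap inverts exactly one of its two letters, and these letters are inverse to each other when they are cancelled. So an edge outside $T$ contains an even number of cross-caps exactly when its letters are inverse to each other in $w$, that is, when it is positive. The edges of $T$ are positive and contain no cross-cap. This proves~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By~\eqref{eq:genus}, Theorem~\ref{theo:words}, and Lemma~\ref{lem:draw}, the scheme $\Pi$ has a perfect cross-cap drawing with at most $2\cdot\eg(\Pi)$ cross-caps.

To compute it, we first run the sweep and record the preferred spellings. This takes $O(m)$ steps per letter. We then follow the proof of Theorem~\ref{theo:words}. It invokes the Claim at most $2m$ times, and makes at most $m$ cancellations and at most $2g(w)\le 2m$ reversals. The case that applies and the next move can be found by scanning the current word, provided that we store the sign and the insertion position of every leaf in Lemma~\ref{lem:unload}. Each move and its strip thus take $O(m)$ steps, for a total of $O(m^2)$.

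Finally, let $G$ be any graph. We choose a scheme of minimum Euler genus for each connected component and place the resulting drawings in disjoint disks. Every crossing point is a cross-cap, so $\dcr(G)\le 2\cdot\eg(G)$.
\end{proof}

\section{A lower bound for embedding schemes}\label{sec:lower}

Schemes that need more cross-caps than their genus appear in~\cite{SS,FHMdeg}, and separating loops were already recognized as an obstacle in~\cite{Mohar}. Repeating this obstacle gives a linear loss.

\begin{proposition}\label{prop:lower}
For every $h\ge1$, there is an embedding scheme of Euler genus $2h$ all of whose perfect cross-cap drawings have at least $3h$ cross-caps.
\end{proposition}

\begin{proof}
Let $\Pi$ be the one-vertex scheme described by the word
\[
\prod_{i=1}^{h} y_i\,a_ib_ia_i^{-1}b_i^{-1}\,y_i^{-1}.
\]
Its ribbon surface $R$ has $f=h+1$ boundary circles. One runs along the outside of all loops $y_i$. For each $i$, another circle $F_i$ runs along the inside of $y_i$ and along both sides of $a_i$ and $b_i$. Hence $\eg(\Pi)=2h$ and $\chi(R)=2-2h-f$.

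Consider a perfect cross-cap drawing of $\Pi$ with $k$ cross-caps, viewed on the sphere. Remove a small open disk around each cross-cap and identify antipodal points of its boundary, in such a way that every edge is reconnected. We obtain a closed surface $\Sigma$ with $\chi(\Sigma)=2-k$, in which the graph is embedded with regular neighborhood $R$. The identified boundaries become disjoint one-sided curves $\gamma_1,\ldots,\gamma_k$ whose complement is planar. Each of them avoids the vertex and crosses each edge at most once.

Suppose that some $F_i$ bounds a disk in $\Sigma\setminus{\rm int}(R)$. Then $y_i$ separates $\Sigma$, and one of its sides is a torus $X$ with one hole. Every $\gamma_j$ crosses $y_i$ an even number of times, and therefore not at all. Being one-sided, $\gamma_j$ cannot lie in $X$. So $X$ is contained in the planar complement of the curves, which is impossible.

Thus at most one component of $\Sigma\setminus{\rm int}(R)$ is a disk. Every other component has nonempty boundary and Euler characteristic at most $0$. It follows that $2-k\le\chi(R)+1=2-3h$, and so $k\ge 3h$.
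\end{proof}

\section{Further extensions and open problems}

The spanning tree in Section~\ref{sec:algo} is arbitrary and is drawn without crossings. The bound of Theorem~\ref{theo:main} therefore holds even if the edges of a prescribed forest must stay uncrossed. Also, since $\eg(G)\le\dcr(G)$, any algorithm that finds an embedding of Euler genus at most $\alpha\cdot\eg(G)$ yields a $2\alpha$-approximation for \textsc{Degenerate Crossing Number}.

The best constant for arbitrary embedding schemes lies between $3/2$ and $2$, and it would be interesting to determine it. A first question is whether the constant in Theorem~\ref{theo:words} can be lowered.

Mohar's conjecture remains the main open problem. By Proposition~\ref{prop:lower}, it cannot follow from a theorem about arbitrary embedding schemes. Our proof loses the absence of loops and parallel edges as soon as it passes from the graph to a single word, and an argument that reaches a factor below $3/2$ while preserving the embedding would have to retain some of this information.

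\end{document}
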